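\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Fb{\overline{F}}
\def\calG{\mathcal{G}}

\title{A Cascade of Sharp Thresholds for Nonstationary Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many opinions can persist in the recursion $a_{n+1}=\sum_{j\le n}p_n(j)a_j$, as measured by the dimension of its space of solutions modulo null sequences. For weights with $(\log n)^{-\alpha}\le np_n(\cdot)\le(\log n)^\beta$, Lepsveridze and Mossel proved that convergence is guaranteed exactly when $\alpha+\beta/2\le1$. We show that this is the first of infinitely many transitions: $r$ opinions can persist exactly when $\alpha+\beta/r>1$. We deduce this from a necessary and sufficient series test, which holds for every $r$, for general monotone envelopes, and for weights modelled on a general shape with a light or stretched exponential logarithmic tail. We also settle the case in which the weights are arbitrary rearrangements of one profile. There, convergence is guaranteed exactly when the profile is in $L\log L$ and is positive on more than half of its domain.
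\end{abstract}

\section{Introduction}

Suppose that agents arrive one at a time, and each adopts a weighted average of the opinions of the earlier ones. The same recursion governs hitting probabilities of decreasing Markov chains and many statistics of random trees. If the weights vary from one agent to the next, the opinions need not converge. This paper determines how much disagreement can survive.

Let $p=\{p_n\}_{n\ge1}$, where $p_n$ is a probability measure on $[n]=\{1,\dots,n\}$. A sequence in $\RR^d$ is a \emph{solution} if
\[
a_{n+1}=\sum_{j=1}^np_n(j)a_j\quad\text{for all sufficiently large }n.
\]
Solutions are bounded. Let $N(p)\in\{1,2,\dots,\infty\}$ be the dimension of the space of real solutions modulo those that tend to zero. Constants are solutions, so every solution converges if and only if $N(p)=1$.

We call $N(p)$ the \emph{number of persistent opinions}, for the following reason. Whenever one of our theorems gives $N=N(p)<\infty$, there are fixed scalar sequences $u^1,\dots,u^N$, with sum one and asymptotically nonnegative, such that every solution in every dimension has the form
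\begin{equation}\label{eq:mixture}
a_n=u_n^1v_1+\dots+u_n^Nv_N+o(1),
\end{equation}
where $v_1,\dots,v_N$ are limit points of the solution (Theorem~\ref{thm:structure}). In particular, the convex hull of the limit points is a polytope with at most $N$ vertices.

Lepsveridze and Mossel \cite{LM} asked which conditions on the weights force convergence. We study the full version of that problem.

\begin{question}
Given constraints on the weights, how large can $N(p)$ be?
\end{question}

We begin with the setting of \cite{LM}, whose main theorem is the case $r=2$ below.

\begin{theorem}\label{thm:cascade}
Let $f(n)=C_1(\log n)^{-\alpha}$ and $c(n)=C_2(\log n)^\beta$ with $C_1,C_2,\alpha,\beta>0$. Consider weights with $f(n)\le np_n(j)\le c(n)$ for all large $n$ and all $j\in[n]$. Let $r\ge2$ be an integer.
\begin{itemize}
\item[-] If $\alpha+\beta/r\le1$, then $N(p)<r$ for all such weights.
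\item[-] If $\alpha+\beta/r>1$, then $N(p)\ge r$ for some such weights.
\end{itemize}
\end{theorem}

Thus, for $\alpha<1$, the largest possible number of persistent opinions is finite and equals $\max\{1,\lceil\beta/(1-\alpha)\rceil-1\}$. For $\alpha\ge1$ there is no bound.

Our main theorem replaces both the polylogarithmic envelopes and the uniform weights around which they are placed. A \emph{shape} is a random variable $T\in(0,1)$, with discretization $q_n(j)=\PP(\lceil nT\rceil=j)$. Put $Y=\log(1/T)$ and $\Fb(y)=\PP(Y>y)$.

\begin{definition}\label{def:regular}
A shape is \emph{regular} if $Y$ has a density $g$ with the following properties.
\begin{enumerate}
\item For some $\mu\ge1$, we have $y^\mu\lesssim g(y)\lesssim y^{-1+1/\mu}$ on $(0,1]$.
\item On $[1,\infty)$ we have $g\asymp g_0$, where $g_0$ is a positive, continuous, nonincreasing probability density on $[0,\infty)$. Its hazard rate $h(y)=g_0(y)/\int_y^\infty g_0$ is either
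\begin{itemize}
\item[-] nondecreasing, with at most polynomial growth (the \emph{light} case), or
\item[-] nonincreasing and regularly varying with index in $(-1,0)$ (the \emph{heavy} case).
\end{itemize}
\end{enumerate}
\end{definition}

The uniform shape and all Beta shapes are light. The Weibull shape $\Fb(y)=e^{-y^\gamma}$ is light for $\gamma\ge1$ and heavy for $0<\gamma<1$.

The answer involves the Cram\'er--Lundberg ruin function. For $0<f<1$, let $R$ be the sum of $\nu$ independent copies of $Y$, where $\nu$ is independent of them and $\PP(\nu\ge k)=f^k$ for $k\ge0$. Define
\[
\Psi_f(y)\triangleq\PP(R>y).
\]

\begin{theorem}\label{thm:main}
Fix a regular shape. Let $f:\NN\to(0,1)$ be nonincreasing, and let $c:\NN\to(1,\infty)$ be nondecreasing and unbounded, with $\log c(n)\le(\log n)^{o(1)}$. Call $p$ \emph{admissible} if
\[
f(n)q_n(j)\le p_n(j)\le c(n)q_n(j)\quad\text{for all large $n$ and all }j\in[n].
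\]
Define $L(n)$ by $\Fb(L(n))=1/c(n)$. For each integer $r\ge2$, all admissible weights satisfy $N(p)<r$ if and only if
\begin{equation}\label{eq:test}
\sum_n\frac{\Psi_{f(n)}\bigl(L(n)/r\bigr)}{n\,L(n)}=\infty.
\end{equation}
\end{theorem}

The reason for this formula is as follows. On the scale $\log n$, the ceiling lets an agent direct its weight a distance of about $L$ into the past. So each of $r$ opinions must reappear once in every period of length $L$, and one of them dominates a stretch of length at most $L/r$. The floor carries influence across that stretch with probability $\Psi_f(L/r)$. The series adds up these losses over all periods.

Even for convergence alone, the threshold depends on the shape, and it need not be a straight line.

\begin{corollary}\label{cor:weibull}
Let $\Fb(y)=e^{-y^\gamma}$ with $\gamma>0$, let $f,c$ be as in Theorem~\ref{thm:cascade}, and put
\[
\rho_r=\min_{k\in\NN}\Bigl(k\alpha+\frac{\beta\,k^{1-\gamma}}{r^\gamma}\Bigr).
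\]
All admissible weights satisfy $N(p)<r$ if and only if $\rho_r<1$, or $\rho_r=1$ and $\gamma\ge1$.
\end{corollary}

Our last result fixes the sizes of the weights and leaves their placement free. Let $w$ be any nonincreasing probability density on $(0,1)$, and put $\Phi(u)=\int_0^uw$. We say that $p$ \emph{respects} the profile $w$ if, for all large $n$,
\[
p_n(S)\le\Phi(|S|/n)\quad\text{for all }S\subset[n].
\]
This is a bound on the Lorenz curve of $p_n$. It holds for every rearrangement of the weights $w_n(j)=\Phi(j/n)-\Phi((j-1)/n)$.

\begin{theorem}\label{thm:profile}
Let $\sigma$ be the length of $\{w>0\}$. The maximum of $N(p)$ over weights that respect $w$ is
\[
\lfloor1/\sigma\rfloor\quad\text{if }\int_0^1w\log w<\infty,\qquad\text{and}\qquad\infty\quad\text{otherwise}.
\]
It is attained with every $p_n$ a rearrangement of $w_n$. In particular, convergence is guaranteed if and only if $\int w\log w<\infty$ and $\sigma>1/2$.
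\end{theorem}

\subsection{Related Work}

\paragraph{Envelopes and fixed shapes.}
The closest work is \cite{LM}. Its convergence proof uses majorization and nested intervals, and its counterexample alternates between high and low values. Our construction in Section~\ref{sec:lower} develops that alternation into a rotation of $r$ opinions. Our upper bound uses a different, probabilistic argument.

That paper also proves convergence when the weights are polynomially close in $L^1$ to a continuous shape with a finite logarithmic moment. Theorem~\ref{thm:main} joins the two settings by placing unbounded envelopes around a shape. It does not contain their fixed-shape theorem, since shapes for which $Y$ is bounded or has a polynomial tail are not regular.

\paragraph{Almost closed sets.}
The correspondence between bounded harmonic functions and almost closed sets is due to Blackwell \cite{Bl55}. For nonhomogeneous chains on a fixed finite set, the decomposition--separation theorem bounds the number of asymptotic classes by the number of states \cite{Bl45,Sonin}. Section~\ref{sec:reduction} adapts these classical ideas. Here the state space grows without bound, and the new work is to count the classes.

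\paragraph{Renewal theory and self-averaging.}
The Erd\H os--Feller--Pollard theorem \cite{EFP} treats convolution weights. Korshunov \cite{Kor} proves a renewal theorem for chains whose jump laws converge and have an integrable majorant. Our jump laws need not converge, and in Theorem~\ref{thm:main} their tail bounds deteriorate with $n$. Korshunov also shows that uniform integrability cannot replace the majorant. His example makes repeated attempts at one long jump, as does the last construction in Section~\ref{sec:profile}. Cator and Don \cite{CD} study non-convergence when the weights concentrate near a fixed fraction of $n$.

\paragraph{Social learning.}
The recursion is a sequential form of the DeGroot model \cite{DeG}, an interpretation proposed in \cite{LM}. On fixed networks, Golub and Jackson \cite{GJ} relate learning to the absence of very influential agents. The quantity $\int w\log w$ is the Theil index of inequality, so Theorem~\ref{thm:profile} identifies the measure of unequal attention that matters in the sequential model.

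\section{Reduction}\label{sec:reduction}

We first turn $N(p)$ into a count of sets. A \emph{lineage} is the Markov chain $(X_l)$ that moves from $n+1$ to $j$ with probability $p_n(j)$ and stops at $1$. Write $\PP_n$ for its law started at $n$, and $\tau_M$ for the first time it is in $[M]$. If $a$ is a solution and $M$ is large, then $a_n=\EE_na_{X_\tau}$ for every stopping time $\tau\le\tau_M$.

\begin{definition}
A set $A\subset\NN$ is a \emph{trap} if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\PP_n(X_l\in A\text{ for all }l\le\tau_M)=1.
\]
\end{definition}

The inner $\limsup$ is nondecreasing in $M$. We will also need the condition that lineages do not jump straight to the initial terms:
\begin{equation}\label{eq:J}
\lim_{M\to\infty}\ \sup_{n>M}\PP_n(X_{\tau_M}\le M_0)=0\quad\text{for every }M_0.
\end{equation}

\begin{lemma}\label{lem:traps}
\begin{enumerate}
\item[(a)] If there are $r$ disjoint traps, then $N(p)\ge r$.
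\item[(b)] Assume \eqref{eq:J}. Let $a$ be a solution, let $v$ be an exposed point of the convex hull of its limit points, and let $U$ be an open neighbourhood of $v$. Then $A=\{n:a_n\in U\}$ is a trap.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_1,\dots,A_r$ be the traps. The sequences $b^i_n=\PP_n(X_{\tau_M}\in A_i)$ are nonnegative solutions with sum at most one. If $M$ is large, each exceeds $2/3$ infinitely often. Given coefficients $\theta_j$, choose $i$ with $|\theta_i|$ maximal. Then $|\sum_j\theta_jb_n^j|\ge|\theta_i|/3$ infinitely often. So the $b^i$ are independent modulo null sequences.

(b) The point $v$ is a limit point of $a$. Choose an affine function that vanishes at $v$ and is positive at all other limit points, and apply it to $a$. This gives a real solution $b$ with $\liminf b_n=0$, and a number $\theta>0$ such that $b_n\ge\theta$ for all large $n\notin A$.

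Fix $\epsilon>0$. Choose $M_0$ so that, for $n>M_0$, we have $b_n\ge-\epsilon$, and $b_n\ge\theta$ if $n\notin A$. Choose a large $M>M_0$ for which the supremum in \eqref{eq:J} is at most $\epsilon$. Let $\tau$ be the minimum of $\tau_M$ and the first time outside $A$. For $n>M$,
\[
b_n=\EE_nb_{X_\tau}\ge\theta\bigl(\PP_n(X_\tau\notin A)-\epsilon\bigr)-\epsilon-\epsilon\|b\|_\infty.
\]
Along a subsequence with $b_n\to0$, this gives $\limsup\PP_n(X_\tau\notin A)=O(\epsilon)$.
\end{proof}

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:J}. Then $N(p)$ is the supremum of the sizes of families of disjoint traps. If $N=N(p)<\infty$, there are real solutions $u^1,\dots,u^N$ with $\sum_iu_n^i=1$ and $\liminf_nu_n^i\ge0$ such that every solution has the form \eqref{eq:mixture}, with each $v_i$ a limit point of that solution.
\end{theorem}

\begin{proof}
The case $N(p)=1$ is immediate. Let $1,b^1,\dots,b^{r-1}$ be real solutions that are independent modulo null sequences. The limit points of $b=(b^1,\dots,b^{r-1})$ lie in no hyperplane, so their convex hull $P$ has dimension $r-1$. A compact convex set in Euclidean space is the closed convex hull of its exposed points \cite[Theorems 18.5 and 18.6]{Rock}. Hence $P$ has at least $r$ exposed points. Disjoint neighbourhoods of them give $r$ disjoint traps. Together with Lemma~\ref{lem:traps}(a), this proves the first assertion.

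Now take $r=N<\infty$. By Lemma~\ref{lem:traps}, $P$ has at most $N$ exposed points, so it is a simplex. Let $u_n^i$ be the barycentric coordinates of $b_n$. They are solutions with the stated properties, and they form a basis modulo null sequences. This gives \eqref{eq:mixture}. Along a subsequence on which $b_n$ tends to the $i$th vertex of $P$, we have $a_n\to v_i$.
\end{proof}

\section{The Logarithmic Scale}\label{sec:log}

Until the end of Section~\ref{sec:proof}, we work under the hypotheses of Theorem~\ref{thm:main}. Implicit constants depend only on the shape, on $r$ and on $f(1)$. Put $H(y)=\int_0^yh$, so that $g_0=he^{-H}$. The following estimates are proved in the appendix.

\begin{lemma}\label{lem:shape}
The following hold uniformly in $0<f\le f(1)$.
\begin{enumerate}
\item[(a)] We have $\Fb\asymp e^{-H}$ on $[0,\infty)$ and $yh(y)\to\infty$. For some $\epsilon>0$, $H(y)\ge y^\epsilon$ for large $y$. For every $b$ there is $K$ such that $H(Ky)\ge bH(y)$ for large $y$.
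\item[(b)] In the light case, $\Psi_f(y)\lesssim fe^{-\theta y}$ for some $\theta>0$ and all $y\ge0$. In the heavy case, $\Psi_f(y)\asymp f\Fb(y)$ for $y\ge0$.
\item[(c)] For fixed $K$ and large $\lambda$, we have $\Psi_f(\lambda/r-K/h(\lambda))\lesssim_K\Psi_f(\lambda/r)$.
\end{enumerate}
\end{lemma}

Write $f_t,c_t,L_t$ for the values of $f,c,L$ at $n=\lceil e^t\rceil$. By part (a), $L_t\le(\log c_t)^{O(1)}\le t^{o(1)}$ for large $t$. The function
\[
W(t)\triangleq\Psi_{f_t}(L_t/r)/L_t
\]
is nonincreasing. By the integral test and Cauchy condensation, \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:dyadic}
\sum_{t=1,2,4,8,\dots}tW(t)=\infty.
\end{equation}

We give the index $n+1$ the \emph{position} $\log n$. A step of a lineage from $x=\log n$ can be generated as follows. Draw $Y'$ with density
\[
g(y)\,p_n(j)/q_n(j),\qquad j=\lceil ne^{-y}\rceil,
\]
which lies between $f(n)g$ and $c(n)g$. The step \emph{lands} at $u=x-Y'$, and the next index is $\lceil e^u\rceil$. The new position is below $u$, by at most $2e^{-u}$ if $u\ge1$. The \emph{length} $J\ge Y'$ of the step is the difference of the two positions. We identify a set $A\subset\NN$ with the set of landing points $\{u:\lceil e^u\rceil\in A\}$.

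For any $f\le f(n)$, we can begin the step with a coin toss. With probability $f$ it is a \emph{floor step}, in which $Y'$ is an independent copy of $Y$.

A step \emph{meets} an interval $V$ if the closed interval between its two positions intersects $V$.

\begin{lemma}\label{lem:long}
Admissible weights satisfy \eqref{eq:J}. Moreover, there is a constant $K\ge1$ with the following property. Let $L=L_{4t}$, and let $V\subset[t,2t]$ be an interval of length at most $L^3$. With probability $1-o(1)$ as $t\to\infty$, uniformly in $V$ and in the starting point, all steps that meet $V$ have length at most $KL$.
\end{lemma}

\begin{proof}
Let $z$ be large and $c=c_{z+1}$. For a small constant $\epsilon$, a step from $[z,z+1]$ satisfies
\[
\PP(Y'\le\epsilon c^{-\mu})\le c\int_0^{\epsilon c^{-\mu}}g\le\tfrac12.
\]
So the expected number of visits to $[z,z+1]$ is $O(c^\mu)$, and
\begin{equation}\label{eq:long}
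\PP\bigl(\text{some step from }[z,z+1]\text{ has }Y'>y\bigr)\lesssim c_{z+1}^{\mu+1}\Fb(y).
\end{equation}
With $y=\sqrt z$, the right side is summable in $z$, since $\log c_z\le z^{o(1)}$. Hence, with probability $1-o(1)$, no step from a position $x\ge t$ has $Y'>\sqrt x$. This proves \eqref{eq:J}. It also shows that, with probability $1-o(1)$, no step from above $3t$ meets $V$.

For the remaining steps, put $c=c_{4t}$ and sum \eqref{eq:long} over unit intervals. The probability that one of them meets $V$ and is longer than $KL$ is at most a constant times
\[
c^{\mu+1}\Bigl(L^3\Fb(KL-1)+\sum_{j\ge0}\Fb(KL-1+j)\Bigr)\lesssim c^{\mu+1}L^3\Fb(KL-1).
\]
Here we used $yh(y)\to\infty$. Choose $K$ so that $H(KL-1)\ge(\mu+2)H(L)$ for large $L$. The bound is then $O(L^3/c)=o(1)$.
\end{proof}

\section{Main Technical Tools}

The first proposition says that $r$ lineages which stay in disjoint sets run a definite risk of leaving them in every window.

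Let $A_1,\dots,A_r\subset\NN$ be disjoint, and run $r$ independent lineages. Lineage $i$ is \emph{alive} as long as all its indices lie in $A_i$. For $V\subset\RR$, define
\[
\pi(V)\triangleq\sum_{i=1}^r\PP\bigl(\text{the first landing point of lineage $i$ outside $A_i$ lies in }V\bigr).
\]
Then $\pi$ is a measure without atoms and of total mass at most $r$.

\begin{prop}\label{prop:upper}
Let $p$ be admissible. For every large $t$ there is $0<\Lambda\le L_{4t}^3$ with the following property. Suppose that the lineages start above $4t$, and that with probability at least $7/8$ each is still alive at its first position below $t$. Then every interval $V\subset[t,2t]$ of length $\Lambda$ satisfies
\[
\pi(V)\gtrsim\Lambda\,W(4t).
\]
\end{prop}

The second proposition shows that letting the opinions take turns achieves this risk up to a constant.

\begin{prop}\label{prop:lower}
If the series in \eqref{eq:dyadic} converges, there are admissible weights with $r$ disjoint traps.
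\end{prop}

\subsection{Tools for Upper Bounds}

Fix a large $t$, and write
\[
f=f_{4t},\quad c=c_{4t},\quad L=L_{4t},\quad G=L/r,\quad\Psi=\Psi_f.
\]
By monotonicity, $f$ and $c$ are a valid floor and ceiling at all positions in $[t,2t]$. We use this $f$ to define floor steps. Let $K$ be the constant from Lemma~\ref{lem:long}.

In this range, rounding errors are exponentially small in $t$, while $h\le L^{O(1)}=t^{o(1)}$ on $[0,2KL]$. Therefore, for a step from $[t,2t]$ and $0\le y\le2KL$,
\begin{equation}\label{eq:tails}
\PP(J\ge y)\lesssim c\Fb(y),\qquad\PP(J\ge y\mid\text{floor step})\lesssim\Fb(y).
\end{equation}

Given a window $V=[z,z+\Lambda]$, let $\calG$ be the event that every lineage is alive at its first position below $V$, and that all steps meeting $V$ have length at most $KL$. By Lemma~\ref{lem:long}, $\PP(\calG)\ge3/4$.

Put $\ell=\max\{1,1/h(L)\}$ and $\zeta=L^{-\mu'}$, where $\mu'$ is a large constant. Note that $\ell=o(L)$. We say that a point $s\in\RR$ is \emph{held} by $i$ if $[s-\ell,s]\setminus A_i$ has Lebesgue measure at most $\zeta$. The points held by $i$ form a closed set, and no point is held by two different labels.

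\begin{lemma}\label{lem:held}
Let $x\in[t,2t]$ be a position.
\begin{enumerate}
\item[(a)] If $s$ is held by $j$ and $0\le x-s\le KL$, then a floor step from $x$ lands in $A_j\cap[s-\ell,s]$ with conditional probability $\gtrsim\Fb(x-s)$.
\item[(b)] If $x$ is not held by $i$, then a step from $x$ lands in $[x-\ell,x]\setminus A_i$ with probability at least $L^2\Psi(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D=x-s$. We must bound the mass that $g$ gives to $[D,D+\ell]$ after a set of measure at most $\zeta$ is removed. If $D\le1$, the interval has mass $\gtrsim1$ and the removed set has mass $O(\zeta^{1/\mu})$.

Suppose $D\ge1$. We have $\int_D^{D+\ell}h\gtrsim1$, because $h\ge h(0)$ in the light case, and $h\ge h(2KL)\gtrsim1/\ell$ on this interval in the heavy case. So the interval has mass $\gtrsim e^{-H(D)}$. The removed set has mass $\lesssim\zeta g_0(D)=\zeta h(D)e^{-H(D)}$. This is negligible if $\mu'$ is large enough.

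(b) The relevant values of $Y'$ include a subset of $[\zeta/2,\ell]$ of measure $\zeta/2$. On that interval, $g\gtrsim\zeta^\mu g_0(\ell)$. So the probability is
\[
\gtrsim f\zeta^{\mu+1}g_0(\ell)\ge fL^{-O(1)}e^{-H(\ell)}.
\]
In the light case, $\ell$ is bounded and $\Psi(G)\lesssim fe^{-\theta G}$. In the heavy case, $H(\ell)=o(H(G))$ and $\Psi(G)\lesssim fe^{-H(G)}$. In both cases the probability exceeds $\Psi(G)$ by more than any power of $L$.
\end{proof}

For light tails we find a single interval that one of the lineages can neither visit nor skip without risk.

\begin{proof}[Proof of Proposition~\ref{prop:upper} in the light case]
Take $\Lambda=10KL$. We must show that $\pi(V)\gtrsim\Psi(G)$. By a \emph{floor run} we mean the initial unbroken sequence of floor steps from a given position.

\begin{claim}\label{claim:run}
Let $s\in V$ be held by $j$, and let $x\in V$ be a position with $0<x-s\le KL$. With probability $\gtrsim\Psi(x-s)$, the floor run from $x$ lands in $A_j\cap[s-\ell,s]$ on the first step that takes its position to or below $s$.
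\end{claim}

Indeed, since $J\ge Y'$, the run reaches a position at or below $s$ with probability at least $\Psi(x-s)$. From a position $x'\in(s,x]$, the next step is a floor step that does so with probability $\lesssim f\Fb(x'-s)$, by \eqref{eq:tails}. It is a floor step that lands in $A_j\cap[s-\ell,s]$ with probability $\gtrsim f\Fb(x'-s)$, by Lemma~\ref{lem:held}(a). Summing over the positions $x'$ of the run proves the claim.

Call a point $x$ \emph{safe} for $i$ if it is held by $i$ and no point of $[x-G,x]$ is held by another label. Safe points for different labels are more than $G$ apart. Suppose lineage $i$ is alive at a position $x\in[z+2KL,z+\Lambda]$ that is not safe for $i$. By Lemma~\ref{lem:held}(b) or Claim~\ref{claim:run}, its first landing outside $A_i$ lies in $[x-G-\ell,x]\subset V$ with probability $\gtrsim\Psi(G)$. By the strong Markov property,
\begin{equation}\label{eq:visit}
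\PP(\text{lineage $i$ visits such a position alive})\lesssim\pi(V)/\Psi(G).
\end{equation}

On $\calG$, lineage $1$ visits $[z+4KL,z+6KL]$ alive. If this interval has no safe point for $1$, then \eqref{eq:visit} finishes the proof. Otherwise, let $s$ be such a point. The interval $[s-(r-1)G,s]$ cannot contain safe points for all $r$ labels, so some $i\ne1$ has none there. It has none in $(s,s+G]$ either, because $s$ is held by $1$. Thus
\[
I\triangleq[s-(r-1)G,\ s+G]
\]
is an interval of length $L$ with no safe point for $i$.

On $\calG$, lineage $i$ either visits $I$ alive or jumps over $I$ from a position $x=s+D$ with $G<D\le KL$. The first possibility is covered by \eqref{eq:visit}. From such an $x$, by \eqref{eq:tails} and the convexity of $H$, the probability of jumping over $I$ is
\begin{equation}\label{eq:skip}
\lesssim c\Fb\bigl(D+(r-1)G\bigr)\asymp e^{H(rG)-H(D+(r-1)G)}\le e^{H(G)-H(D)}.
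\end{equation}

We compare this with the following event $E_x$: the step from $x$ is a floor step that ends at or below $s+G$, and the floor run from $x$ lands in $A_1\cap[s-\ell,s]$. If this first step ends in $(s,s+G]$, we apply Claim~\ref{claim:run} from the new position. If it ends at or below $s$, we use the one-step comparison in the proof of that claim. Since $\Psi=1$ on the negative half-line, we obtain
\begin{align*}
\PP(E_x)&\gtrsim f\,\EE\bigl[\Psi(D-Y);\,Y\ge D-G\bigr]=f\,\EE\,\Fb\bigl(D-\min\{R,G\}\bigr)\\
&\gtrsim e^{H(G)-H(D)}f\,\EE\,\Fb\bigl(G-\min\{R,G\}\bigr)=e^{H(G)-H(D)}\Psi(G).
\end{align*}
The second inequality uses $H(D-u)-H(G-u)\le H(D)-H(G)$ for $0\le u\le G$. The last equality is $\Psi(G)=f\,\PP(Y+R>G)$, with $Y$ and $R$ independent.

The events ``lineage $i$ is alive at $x$ and $E_x$ occurs'' are disjoint for different $x$, since $x$ is then the last position above $s+G$. Each of them puts the first landing outside $A_i$ in $V$. Summing \eqref{eq:skip} over $x$, we see that the second possibility also has probability $\lesssim\pi(V)/\Psi(G)$. Hence $3/4\le\PP(\calG)\lesssim\pi(V)/\Psi(G)$.
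\end{proof}

For heavy tails the comparison \eqref{eq:skip} fails. Instead, we follow all $r$ lineages together and use their spread as a potential.

\begin{proof}[Proof of Proposition~\ref{prop:upper} in the heavy case]
Take $\Lambda=L^3$. For large $t$ we have $\ell=1/h(L)$. We must show that $\pi(V)\gtrsim\Psi(G)\Lambda/L$.

Let $V_0=[z+\Lambda/4,z+\Lambda]$. Suppose that, with probability at least $1/(4r)$, some fixed lineage $i$ is alive at a position in $V_0$ that is not held by $i$. Then Lemma~\ref{lem:held}(b) gives the result. We may therefore assume that the following event $\calG'$ has probability at least $1/2$: the event $\calG$ occurs, and for every $i$ all positions of lineage $i$ in $V_0$ are held by $i$.

Put $\kappa=\ell/L\le1$. Consider a step of lineage $i$ from a position $x\in[z+\Lambda/2,z+\Lambda]$ at which it is alive. Let $d\in[0,\infty]$ be the distance from $x$ down to the nearest point held by another label. Give the step the \emph{charge}
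\[
\bigl(J-(r-\kappa)d\bigr)_+\mathbf 1\{J\le KL\}.
\]

\begin{claim}\label{claim:total}
On $\calG'$, the total charge is $\gtrsim\kappa\Lambda$.
\end{claim}

Place each lineage at its first position at or below $z+\Lambda$. Repeatedly advance the highest one by a step, until all are below $z+\Lambda/2$. The $r$ current positions $x_1,\dots,x_r$ always lie within $KL$ of each other, so they stay in $V_0$. Their spread
\[
S=\sum_{i=1}^r\Bigl(\max_jx_j-x_i\Bigr)
\]
lies in $[0,rKL]$.

Let $\Gamma$ be the gap between the two highest positions before a step. The lower of these is held by its own label, so $\Gamma\ge d$. The step lowers the maximum by $\min\{J,\Gamma\}$ and changes $S$ by $\Delta S=J-r\min\{J,\Gamma\}$. Since $r-\kappa\ge1$,
\[
\Delta S+\kappa\min\{J,\Gamma\}=J-(r-\kappa)\min\{J,\Gamma\}\le\bigl(J-(r-\kappa)d\bigr)_+.
\]
Summing over the steps shows that the total charge is at least $\kappa(\Lambda/2-KL)-rKL$. As $\kappa\Lambda\ge L^2$, the claim follows.

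\begin{claim}\label{claim:one}
The expected charge of a step is zero if $d>KL$. Otherwise it is $\lesssim\ell\,e^{H(G)-H(d)}$.
\end{claim}

The first statement is immediate. If $d\le KL$, then $\kappa d\le K\ell$. By \eqref{eq:tails}, the expected charge is at most a constant times
\[
\int_{[0,KL]\cap[rd-K\ell,\infty)}\min\{1,e^{H(L)-H(y)}\}\,dy.
\]
We have $h\gtrsim1/\ell$ on $[0,KL]$ and $h\lesssim1/\ell$ on $[L/2,\infty)$. If $d\le G$, the integral is
\[
\lesssim\ell+(G-d)\le\ell\,e^{(G-d)/\ell}\le\ell\,e^{H(G)-H(d)},
\]
because $h\ge1/\ell$ on $[0,L]$. If $d>G$, it is $\lesssim\ell\,e^{H(rG)-H(rd)}$. Since the index of $h$ exceeds $-1$, we have $rh(ry)\ge h(y)$ for large $y$. Hence $H(rd)-H(rG)\ge H(d)-H(G)$, which proves the claim.

When $d\le KL$, Lemma~\ref{lem:held}(a) shows that the same step lands in $V\setminus A_i$ with probability $\gtrsim f\Fb(d)$. Since $\Psi(G)\asymp f\Fb(G)$, the expected charge of any step is at most $O(\ell/\Psi(G))$ times its probability of landing in $V\setminus A_i$. Summing over all lineages and positions, and using Claim~\ref{claim:total}, gives
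\[
\kappa\Lambda\lesssim\EE[\text{total charge}]\lesssim\ell\,\pi(V)/\Psi(G).
\]
As $\kappa=\ell/L$, this is the required bound.
\end{proof}

\subsection{Tools for Lower Bounds}\label{sec:lower}

We divide the positions into blocks of length about $L/r$ and assign them to the $r$ opinions in rotation. Each agent puts all its free weight on the end of the previous block with the same opinion.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\lambda$ be the piecewise linear function with $\lambda(2t)=L_t$ for $t=1,2,4,\dots$. It is nondecreasing, satisfies $\lambda(x)\le L_x$, and has slope at most $x^{-1+o(1)}$. Fix a large constant $K'$ and then a large $t_0$. Define
\[
\lambda_k=\lambda(t_k),\qquad\delta_k=K'/h(\lambda_k),\qquad t_{k+1}=t_k+\lambda_k/r-2\delta_k.
\]
Then $\delta_k=o(\lambda_k)$, $\delta_k\ge t_k^{-o(1)}$ and $\lambda_{k+1}-\lambda_k\to0$. By monotonicity of $h$ in the light case, and by regular variation in the heavy case,
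\begin{equation}\label{eq:widths}
\delta_j\ge\delta_k/2\quad\text{for }k-r\le j\le k.
\end{equation}

Block $k$ consists of the indices with positions in $(t_k,t_{k+1}]$. For $k\ge r$, let $Z_k$ be the set of indices with positions in $(t_{k-r+1}-\delta_k,t_{k-r+1}]$. This is the end of block $k-r$. If $n+1$ is in block $k\ge r$, set
\[
p_n=f_{t_k}q_n+(1-f_{t_k})\,q_n(\,\cdot\mid Z_k).
\]
For the finitely many remaining $n$, set $p_n=q_n$.

We first check admissibility. The floor holds because $f_{t_k}\ge f(n)$. Every landing point in $(t_{k-r+1}-\delta_k/2,t_{k-r+1}]$ gives an index in $Z_k$. The distance from block $k$ to such a point is at least $1$. By \eqref{eq:widths}, it is at most
\[
\sum_{j=k-r+1}^k(\lambda_j/r-2\delta_j)+\delta_k/2\le\lambda_k.
\]
Since $g_0$ is nonincreasing and $\lambda_k\le L(n)$,
\[
q_n(Z_k)\gtrsim\delta_kg_0(\lambda_k)=K'e^{-H(\lambda_k)}\gtrsim K'/c(n),
\]
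with constants independent of $K'$. Choose $K'$ so that $q_n(Z_k)\ge1/c(n)$. Then $p_n\le q_n/q_n(Z_k)\le c(n)q_n$.

Now start a lineage in $Z_{k+r}$, which lies in block $k$. By \eqref{eq:widths}, it is more than $\lambda_k/r-4\delta_k$ above $t_k$. It makes a floor run and then jumps into $Z_k$, unless the run leaves block $k$ first. Each step that lands in the block has rounding error at most $2e^{-t_k}$. So the probability of leaving is at most
\[
\epsilon_k\triangleq\Psi_{f_{t_k}}(\lambda_k/r-5\delta_k)+f(1)^{\delta_ke^{t_k}/2},
\]
where the second term bounds the probability that the run has more than $\delta_ke^{t_k}/2$ steps.

The second terms are summable. By Lemma~\ref{lem:shape}(c), the first term is $\lesssim\Psi_{f_{t_k}}(\lambda_k/r)$. For dyadic $t$, there are $O(t/L_t)$ blocks with $t_k\in[2t,4t)$, and each has $\lambda_k\ge L_t$ and $f_{t_k}\le f_t$. Their first terms add up to $O(tW(t))$. Hence $\sum_k\epsilon_k<\infty$.

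Let $A_i$ be the union of the blocks with $k\equiv i\pmod r$. A lineage started in $Z_{k+r}$, with $k\equiv i$, passes through $Z_k,Z_{k-r},\dots$ without leaving $A_i$. It does so until it reaches a block numbered below $k_0$, except with probability $\sum_{j\ge k_0}\epsilon_j$. This tends to zero as $k_0\to\infty$, so each $A_i$ is a trap.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the series converges, Proposition~\ref{prop:lower} and Lemma~\ref{lem:traps}(a) give admissible weights with $N(p)\ge r$.

Conversely, let $p$ be admissible with $N(p)\ge r$. By Lemma~\ref{lem:long} and Theorem~\ref{thm:structure}, there are disjoint traps $A_1,\dots,A_r$. Choose $M$ such that, for each $i$, there are arbitrarily large starting indices from which a lineage stays in $A_i$ through time $\tau_M$ with probability at least $1-1/(8r)$.

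Fix a large $t'>\log M$, and let $t''>t'$. Start the lineages from such indices, at positions above $4t''$. Proposition~\ref{prop:upper} then applies to every dyadic $t\in[t',t'']$. Since $\Lambda\le t^{o(1)}$, the interval $[t,2t]$ contains at least $t/(2\Lambda)$ windows with disjoint interiors. Therefore
\[
r\ge\pi(\RR)\gtrsim\sum_{\text{dyadic }t\in[t',t'']}tW(4t).
\]
The constant does not depend on $t''$. Letting $t''\to\infty$ shows that the series in \eqref{eq:dyadic} converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Changing finitely many values of $f$ and $c$ has no effect, so Theorem~\ref{thm:main} applies. For the uniform shape, $q_n(j)=1/n$, $L=\log c$ and $\Psi_f(y)=fe^{-(1-f)y}$. The series in \eqref{eq:test} becomes
\[
\sum_n\frac{f(n)\,c(n)^{-(1-f(n))/r}}{n\log c(n)}.
\]
Since $f(n)\log c(n)\to0$, its terms are comparable to $1/\bigl(n(\log n)^{\alpha+\beta/r}\log\log n\bigr)$. It diverges exactly when $\alpha+\beta/r\le1$.
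\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weibull}]
Here $L=(\log c)^{1/\gamma}$. If $\gamma<1$, the minimum defining $\rho_r$ is at $k=1$. Lemma~\ref{lem:shape}(b) gives $\Psi_f(L/r)\asymp(\log n)^{-\rho_r}$.

Let $\gamma\ge1$. Requiring each of the first $k$ summands of $R$ to exceed $L/(rk)$ gives
\[
\Psi_f(L/r)\ge f^kc^{-k^{1-\gamma}r^{-\gamma}}.
\]
So $\Psi_f(L/r)\gtrsim(\log n)^{-\rho_r}$. Conversely, $Y_1+\dots+Y_k>y$ implies $\sum_iY_i^\gamma>k^{1-\gamma}y^\gamma$, and each $Y_i^\gamma$ is a standard exponential variable. By Chernoff's bound, for $0<\epsilon<1$,
\[
\Psi_f(L/r)\le\sum_{k\ge1}(f/\epsilon)^kc^{-(1-\epsilon)k^{1-\gamma}r^{-\gamma}}.
\]
Since $\alpha>0$, the terms beyond a fixed large $k$ are negligible. Hence $\Psi_f(L/r)\le(\log n)^{-\rho_r+o(1)}$.

It follows that \eqref{eq:test} holds for $\rho_r<1$ and fails for $\rho_r>1$. For $\rho_r=1$, compare with $\sum1/\bigl(n\log n\,(\log\log n)^{1/\gamma}\bigr)$, which diverges exactly when $\gamma\ge1$.
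\end{proof}

\begin{rmk}
The thresholds of Theorem~\ref{thm:cascade} are the same for every regular shape with $g(y)\asymp e^{-by}$ on $[1,\infty)$, and so for all Beta shapes. Indeed, $L=b^{-1}\log c+O(1)$. For every $b'<b$ and all small $f$, Chernoff's bound gives $f\Fb(y)\le\Psi_f(y)\lesssim_{b'}fe^{-b'y}$.
\end{rmk}

\section{Fixed Profile Analysis}\label{sec:profile}

In this section we prove Theorem~\ref{thm:profile}. Constants may depend on $w$. We first note that
\begin{equation}\label{eq:LlogL}
\int_0^1w\log w<\infty\iff\int_0^1w(u)\log\frac1u\,du=\int_0^1\frac{\Phi(u)}u\,du<\infty.
\end{equation}
One implication follows from $w(u)\le1/u$. For the other, split the integral according to whether $w(u)\le u^{-1/2}$.

\subsection{The Density of a Trap}

Let $p$ respect $w$. Choose $u_0>0$ with $\Phi(2u_0)\le1/2$. For large $n$, a lineage moves from $n+1$ to an index at most $(1-u_0)n$ with probability at least $1/2$. Hence
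\begin{equation}\label{eq:visits}
\text{the expected number of visits to $(m,2m]$ is $O(1)$ for large $m$.}
\end{equation}

\begin{lemma}\label{lem:density}
If $\int w\log w<\infty$, then \eqref{eq:J} holds, and every trap has lower density at least $\sigma$.
\end{lemma}

\begin{proof}
Let $M\ge m$, with $M$ large. By \eqref{eq:visits}, the probability that some step goes from above $M$ into $[m]$ is
\[
\lesssim\sum_{j\ge0}\Phi(2^{-j}m/M).
\]
By \eqref{eq:LlogL}, this tends to zero with $m/M$. This proves \eqref{eq:J}. It also gives an integer $Q$ such that, for large $m$, every lineage started above $Qm$ visits $(m,Qm]$ with probability at least $1/2$.

Suppose that $|A\cap[m]|\le(\sigma-2\epsilon)m$ for some $\epsilon>0$ and infinitely many $m$. Fix a large such $m$. Let $e(n)$ be the probability that a lineage from $n$ is outside $A$ at some time up to and including $\tau_m$. Thus $e=1$ on $[m]\setminus A$. Divide the integers above $m$ into consecutive intervals of size $\lfloor\epsilon m\rfloor$, and put $\theta=1-\Phi(\sigma-\epsilon)>0$.

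We claim that $e\ge\theta^j$ on the $j$th interval. Let $n+1$ lie in that interval. At most $(\sigma-\epsilon)n$ of its predecessors lie in the same interval or in $A\cap[m]$. The other predecessors carry weight at least $\theta$, and by induction they satisfy $e\ge\theta^{j-1}$. This proves the claim.

Consequently $e(n)\ge\frac12\theta^{2Q/\epsilon}$ for all $n>Qm$. This bound does not depend on $m$, so $A$ is not a trap.
\end{proof}

\subsection{Counting Opinions for Fixed Profiles}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Suppose first that $\int w\log w<\infty$. By Lemma~\ref{lem:density}, there are at most $r=\lfloor1/\sigma\rfloor$ disjoint traps. So $N(p)\le r$ by Theorem~\ref{thm:structure}.

To attain this bound, let the index $n+1$ give its largest weights to the $\lfloor n/r\rfloor$ predecessors in its own residue class modulo $r$. The weight outside that class is at most $1-\Phi(\sigma-1/n)=O(1/n)$ for large $n$. By \eqref{eq:visits}, a lineage changes class by time $\tau_M$ with probability $O(1/M)$. So all $r$ classes are traps.

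Now suppose that $\int w\log w=\infty$. We construct blocks $(n_{k-1},n_k]$, with $n_k$ even and $n_k\ge2n_{k-1}$, and put $Z_k=(n_k/2,n_k]$. Label the blocks by positive integers so that every label occurs infinitely often. In the first block with a given label, use any rearrangements of $w_n$.

Otherwise, let $k'<k$ be the previous block with the label of block $k$, and put $Z=Z_{k'}$ and $z=|Z|$. Set $e=0$ on $Z$ and $e=1$ on the rest of $[n_{k-1}]$. For $n\ge n_{k-1}$, let $p_n$ give the $z$ largest weights of $w_n$ to $Z$. Assign the remaining weights so that larger weights go to smaller values of $e$. Then define $e(n+1)=\sum_jp_n(j)e(j)$. Thus $e(n)$ is the probability that a lineage from $n$ enters $[n_{k-1}]$ outside $Z$.

Put $s_n=\sum_{j\le n}e(j)$. By Chebyshev's sum inequality,
\[
e(n+1)\le\bigl(1-\Phi(z/n)\bigr)\frac{s_n}{n-z}.
\]
Since $n\ge2z$, it follows that
\[
\log s_{n+1}-\log s_n\le\frac1n-\frac{\Phi(z/n)}n+O\Bigl(\frac z{n^2}\Bigr).
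\]
By \eqref{eq:LlogL}, $\sum_n\Phi(z/n)/n=\infty$. Hence $s_n=o(n)$ and $e(n)\to0$. We end the block at an index $n_k$ so large that $e\le2^{-k}$ on $Z_k$.

A lineage from $Z_k$ now stays in block $k$ until it enters $Z_{k'}$, except with probability $2^{-k}$. These errors are summable, so the union of the blocks with any one label is a trap. Lemma~\ref{lem:traps}(a) gives $N(p)=\infty$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(a) Integrating $g\asymp g_0$ gives $\Fb\asymp e^{-H}$. In the light case, $H$ is convex with $H(0)=0$ and $H'\ge h(0)>0$. In the heavy case, $H$ is concave and regularly varying with some index $\gamma\in(0,1)$, and $yh(y)\sim\gamma H(y)$. The remaining statements follow in each case.

(b) In the light case, choose $\theta>0$ with $f(1)\,\EE e^{\theta Y}<1$. Then
\[
\Psi_f(y)\le e^{-\theta y}\sum_{k\ge1}\bigl(f\,\EE e^{\theta Y}\bigr)^k\lesssim fe^{-\theta y}.
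\]

In the heavy case, $\Psi_f(y)\ge f\Fb(y)$ is immediate. For the upper bound we check that $Y$ is subexponential, that is, $\PP(Y_1+Y_2>y)\sim2\Fb(y)$. We have
\[
\PP(Y_1+Y_2>y)=2\int_0^{y/2}\Fb(y-x)g(x)\,dx+\Fb(y/2)^2.
\]
Since $H(2x)/H(x)\to2^\gamma<2$, the last term is $o(\Fb(y))$. Since $g/\Fb\to0$, we have $\Fb(y-x)/\Fb(y)\to1$ for fixed $x$. For $x\le y/2$, concavity gives
\[
H(y)-H(y-x)\le H(2x)-H(x)\le(1-\epsilon)H(x)+O(1)
\]
for some $\epsilon>0$. The function $e^{(1-\epsilon)H}g$ is integrable, so dominated convergence proves subexponentiality.

Kesten's bound \cite[Lemma 1.3.5]{EKM} states that, for a subexponential law and any $\epsilon'>0$, there is $C$ with
\[
\PP(Y_1+\dots+Y_k>y)\le C(1+\epsilon')^k\Fb(y)\quad\text{for all }k\ge1,\ y\ge0.
\]
Taking $(1+\epsilon')f(1)<1$ and summing over $k$ gives $\Psi_f(y)\lesssim f\Fb(y)$.

(c) Put $x=K/h(\lambda)=o(\lambda)$. In the heavy case, use (b) and $h(\lambda/(2r))\lesssim h(\lambda)$. In the light case, $\Fb(u-x)\lesssim e^K\Fb(u)$ for all real $u\le\lambda$. Insert this into the identity $\Psi_f(y)=f\,\EE\,\Fb(y-R)$, which holds for $y\ge0$.
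\end{proof}

\end{document}
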